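\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\BPR}{BP\mathbb{R}}
\newcommand{\ER}{E\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Hopf Rings for $\BPR$ and $ER(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mod 2 homology of every space in the $\Omega$-spectrum for
real Johnson--Wilson theory $ER(n)$, for every $n$, with explicit polynomial
and exterior generators. The case $n=1$ is the theorem of Cowen Morton and
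Strickland on $KO$, and $n=2$ is due to Kitchloo and Wilson. More generally,
we give generators and a complete set of relations for the $RO(C_2)$-graded
Hopf ring of any 2-local Real Landweber exact theory, Real bordism included.
\end{abstract}

\section*{Contents}

\noindent 1. Introduction\\
2. Hopf Rings and Dieudonn\'e Rings\\
3. The Homotopy Elements\\
4. Properties of $H_*\ul{BP}_{\,2*}$\\
5. Machinery\\
6. The Calculation of the Hopf Ring for $\BPR$\\
7. The Calculation of the Hopf Ring for $ER(n)$

\section{Introduction}

Our aim is to extend to all chromatic heights the calculation of the Hopf ring
for $KO$ by Cowen Morton and Strickland \cite{CS,St}. Throughout, spectra are
2-local and $H_*$ has coefficients in $\Ft$. The spectrum $KO$ is the first of
the spectra $ER(n)=\ER(n)^{C_2}$ of Hu and Kriz \cite{HK}, and $ER(n)$ has
period $2^{n+2}(2^n-1)$. Kitchloo and Wilson \cite{KW} found the Hopf ring for
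all 48 spaces of $ER(2)$. For general $n$ they found the homology of the
$2^n-1$ spaces indexed by multiples of $2^{n+2}$. The corresponding spaces for
Real bordism are treated in \cite{KW} and by Hill and Hopkins \cite{HH}. We
know of no earlier calculation of all the spaces for any $n\geq3$, or for Real
bordism.

We first fix enough notation to state the results. Let $\sigma$ be the sign
representation of $C_2$ and let $\rho=1+\sigma$. Let $E^*$ be an evenly graded,
commutative, Landweber exact $BP^*$-algebra. By Hill and Meier \cite[\S3]{HM}
there is a $C_2$-spectrum $\bE$ with
$\bE^\star(Z)=\BPR^\star(Z)\otimes_{BP^*}E^*$ for finite $Z$; it is called
\emph{Real Landweber exact}. Examples are $\BPR$, $M\mathbb{R}$, $\ER(n)$, and
$TMF_1(3)$, whose fixed point spectrum is $TMF_0(3)$. For $W\in RO(C_2)$ put
\[ X_W=\Omega^\infty(\Sigma^W\bE)^{C_2}, \]
and let $X'_W$ be the base point component. For integers $W$ these spaces form
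the $\Omega$-spectrum of $\bE^{C_2}$.

The ring $\BPR^\star$ is generated by the Euler class $a$ and by classes
$v_ku^j$ with $k\geq0$ and $j\in2^k\Z$, where $v_0=2$ (see Section 3). Each
$c\in\bE^W$ gives $[c]\in H_0X_W$. We also have the suspension class
$e\in H_1X_1$. The Real orientation $x$ restricts to a map
$\RP^\infty\to X_\rho$, which gives classes $\beta_i\in H_iX_\rho$. Put
$\beta(s)=\sum\beta_is^i$. For a power series $f(x)=\sum c_ix^i$ over
$\bE^\star$, let $f[\beta(s)]$ be the $*$-product of the series
$[c_i]\circ\beta(s)^{\circ i}$, and similarly in two variables.

\emph{We always write $N=2^k$} and $I_k=(v_0,\dots,v_{k-1})$. Let $G$ be the
formal group law, with 2-series $[2](x)=\sum_{i\geq1}\alpha_ix^i$. Then
$\alpha_i\in I_k$ for $i<N$, and $\alpha_N-v_k\in I_k$. Let
$q(x)=\sum_{i\geq1}\alpha_{i+1}x^i$. For $k\geq0$ and $j\in N\Z$, let
\[
 f_{k,j}(x)=u^{j-N/2}\bigl(\alpha_1x+\dots+\alpha_Nx^N-v_kx^N\bigr)
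            +\theta_{k,j}\,x^N .
\]
The first term is zero if $k=0$. In the second, $\theta_{k,0}=0$ and
\[
 \theta_{k,j}=a^{2^{l+1}-2N}\,v_l\,u^{j-2^{l-1}}
 \quad\text{if $j$ is an odd multiple of $2^{l-1}$.}
\]

\begin{thm}\label{thm:pres}
For every Real Landweber exact $\bE$, the Hopf ring $H_*X_\star$ is the
commutative Hopf ring over $\Ft[\bE^\star]$ generated by the primitive $e$ and
the $\beta_i$, with $\beta_0=1$ and $\psi\beta(s)=\beta(s)\otimes\beta(s)$,
subject only to the following relations.
\begin{enumerate}
 \item $\beta(s+s')=G[\beta(s),\beta(s')]$.
 \item $\beta_1=[a]\circ e$.
 \item $(e^{\circ p})^2=e^{\circ p}\circ q_p$ for $p\geq1$, where
       $q[\beta(s)]=\sum q_ps^p$.
 \item $f_{k,j}[\beta(s)]\equiv1+[v_ku^j]\circ e^{\circ2N}\,s^{2N}
       \pmod{s^{2N+1}}$ for $k\geq0$ and $j\in N\Z$.
\end{enumerate}
\end{thm}

Relation 1 is the Ravenel--Wilson relation \cite{RW}. The cases $k=0$ and $k=1$
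of relation 4 generalize the relations
$e^{\circ2}\circ[\beta]=\bar z_2\circ[\eta^2]$ and
$e^{\circ4}\circ[\lambda]=[\beta]\circ\bar z_4$ of \cite{CS}, in the notation
of that paper.

To describe the individual spaces, fix $1\leq n\leq\infty$, with
$\ER(\infty)=\BPR$. Let $K=(k_1\leq k_2\leq\cdots)$ have $0\leq k_i\leq n$ and
$k_i=n$ for large $i$. Put $N_i=2^{k_i}$ and $v_K=\prod_{k_i<n}v_{k_i}$. A
\emph{monomial} is an expression
\begin{equation}\label{eq:mono}
 [a^ru^jv_Kv_n^l]\circ e^{\circ p}\circ\beta_2^{\circ J_1}
 \circ\beta_4^{\circ J_2}\circ\beta_8^{\circ J_3}\circ\cdots,
 \qquad N_1\mid j,
\end{equation}
with $j,l\in\Z$, with $r,p,J_i\geq0$, and with almost all $J_i=0$. If
$n=\infty$ we omit $v_n^l$, and $\infty\mid j$ means $j=0$. A monomial is
\emph{excluded} if
\[ p\geq2N_1-2,\qquad r+J_1\geq N_1-1\qquad\text{and}\qquad N_2\mid j. \]
It is a \emph{generator} if it is not excluded and
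\[ r\leq2N_1-2,\qquad p\leq2N_1-1,\qquad J_i<N_i\ \text{ for all }i. \]
A generator is \emph{exterior} if $r>p$ or $p=2N_1-1$, and \emph{polynomial}
otherwise.

\begin{thm}\label{thm:gens}
Let $\bE=\ER(n)$ with $1\leq n\leq\infty$. For every $W\in RO(C_2)$,
\[ H_*X'_W=P(\text{polynomial generators})\otimes E(\text{exterior generators}), \]
where we take the generators of positive degree that lie in $H_*X_W$, and
$H_*X_W=\Ft[\bE^W]\otimes H_*X'_W$.
\end{thm}

For $n=1$ this is the answer of \cite{CS}. In the following table we suppress
the periodicity elements. The class $z$ runs over $\circ$-products of distinct
classes among $\beta_2,\beta_4,\dots$, and $z'$ over those that omit $\beta_2$.
\[
\begin{array}{ll@{\qquad}ll}
 BO   & P(z,\,[a]\circ e\circ z) & BSp  & P([2u]\circ z')\\
 U/O  & P(e\circ z)              & U/Sp & E([2u]\circ e\circ z')\\
 Sp/U & P(e^{\circ2}\circ z')    & SO/U & E([a^2]\circ z)\\
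 Sp   & E(e^{\circ3}\circ z')    & SO   & E([a]\circ z,\,[a^2]\circ e\circ z)
\end{array}
\]
No new kind of Hopf algebra appears at greater heights.

\begin{thm}\label{thm:hopf}
For every Real Landweber exact $\bE$, each Hopf algebra $H_*X'_W$ is a tensor
product of Witt vector Hopf algebras, divided power algebras, and polynomial
and exterior algebras on primitive generators. The homology suspension
$QH_*X_W\to PH_*X'_{W+1}$ is an isomorphism.
\end{thm}

Such a statement cannot hold for all $\BPR$-modules: Wilson \cite{Wi} finds
truncations at height 4 for mod 2 $KO$-theory.

Rather than deloop one space at a time, we use Goerss's Dieudonn\'e theory
\cite{Go}, which Pearson \cite{Pe} applied to connective real $K$-theory. The
even degrees then come from a single Bockstein spectral sequence, for all the
spaces at once. Carrick, Guillou and Petersen \cite{CGP} meet a similar pattern
of differentials for the $C_2$-space $\Omega^\rho S^{\rho+1}$. The odd degrees
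and the squaring map follow from the relations and a count. Each relation is
proved at the end of the subsection that first uses it.

\section{Hopf Rings and Dieudonn\'e Rings}

We use the Hopf ring notation of \cite{RW}. Every homology class is carried by
a finite complex, so the products on $\bE^\star(Z)$ for finite $Z$ make
$H_*X_\star$ a Hopf ring. Its $\circ$-product is commutative up to conjugation.
Our generators commute strictly, since $e$ is primitive, $2a=0$, and the others
lie in spaces indexed by $\Z\rho+2\Z$.

We recall the following from \cite{GLM,Go}. The Dieudonn\'e functor is an exact
equivalence from connected bicommutative graded Hopf algebras over $\Ft$ to
graded groups $\{D_m\}_{m>0}$ with operators $F\colon D_m\to D_{2m}$ and
$V\colon D_{2m}\to D_m$ satisfying $FV=VF=2$. Here $V=0$ in odd degrees. The
indecomposables are $QD=D/FD$ and the primitives are $\ker V$. For a Hopf ring
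over $\Ft[\bE^\star]$, put $D_0=\bE^\star$, with $V=1$ and $F=2$ there. Then
$D$ is a ring in which
\[ V(zw)=V(z)V(w),\qquad F(z\,Vw)=F(z)\,w. \]
Its product agrees with $\circ$ on indecomposables, and also when one factor is
primitive. We write $D^W_m$ for the part belonging to the space $X_W$.

A \emph{curve} is a series $z(s)=\sum z_is^i$ with $z_0=1$ and
$\psi z(s)=z(s)\otimes z(s)$, or equivalently a Hopf algebra map from $H_*BO$.
The splitting of $H_*BO$ into Witt vector Hopf algebras assigns to it natural
elements $\ev{z}_m\in D_m$, depending only on $z(s)$ modulo $s^{m+1}$, with
\[
 \ev{z*w}_m=\ev{z}_m+\ev{w}_m,\qquad V\ev{z}_{2m}=\ev{z}_m,\qquad
 \ev{z}_m=z_m\ \text{ in }QD.
\]
If $z_1=\dots=z_{m-1}=0$, then $\ev{z}_m$ is the primitive $z_m$. We put
$y_i=\ev{\beta}_{2^i}$. Thus $Vy_{i+1}=y_i$, and relation 2 reads $y_0=ae$. For
$n=\infty$ we represent the monomial \eqref{eq:mono} in $D$ by
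\[ a^re^pu^jv_Ky^J,\qquad y^J=y_1^{J_1}y_2^{J_2}\cdots. \]
We write $y^{J+}=y_2^{J_1}y_3^{J_2}\cdots$, so that $Vy^{J+}=y^J$.

Let $\ell$ denote the length of a finite abelian 2-group. A \emph{basis} of
such a group is a generating family that can be ordered so that each member
doubles the order of the subgroup generated by its predecessors. A basis has
$\ell$ members, and any $i$ of them generate a subgroup of length at least $i$.

\section{The Homotopy Elements}

Until Section 7 we take $\bE=\BPR$. By \cite{HK} (see also
\cite[Appendix A]{GM}), $\bE^\star$ is the subring of
\[ BP^*[a,u^{\pm1}]/(a^{2^{k+1}-1}v_k:k\geq0) \]
generated by $a$ and the $v_ku^j$ with $2^k\mid j$. The cohomological degrees
are $|a|=\sigma$, $|u|=2\sigma-2$ and $|v_k|=-(2^k-1)\rho$. Restriction to the
underlying ring $BP^*[t^{\pm1}]$, where $|t|=\sigma-1$, sends $a$ to $0$ and
$u$ to $t^2$.

We call $w$ the \emph{weight} of the degree $w+i\rho$. If $|v_K|=-d\rho$, then
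$a^ru^jv_K$ has weight $-r-4j$ and underlying dimension $r-2d$. If this
monomial is nonzero and $v_K\neq1$, then
\begin{equation}\label{eq:ineq}
 r\leq2N_1-2\leq2d,\qquad r\equiv-(\text{weight})\pmod{4N_1}.
\end{equation}
Moreover $d\geq2N_1-2$ if $v_K$ has more than one factor.

\begin{lem}\label{lem:coef}
\begin{enumerate}
 \item $\bE^{*\rho}=BP^*$ and $\bE^{1+*\rho}=0$.
 \item Each degree contains finitely many nonzero monomials, up to powers of 2.
 \item $\bE^{2N\sigma-i}=0$ for $0<i<2N$.
 \item If $w$ is an odd multiple of $N$, the kernel of $a$ in degree
  $(w-1)(\sigma-1)$ is generated by $a^{2N-2}v_ku^{(w-N)/2}$.
 \item Let $k\geq1$, $N\mid j$, $c=j-N/2$ and $0<i<2N$. The nonzero monomials
  of degree $|u^c|+(1-i)\rho$ lie in $I_ku^c$, except for $\theta_{k,j}$ when
  $i=N$ and $j\neq0$.
 \item If $k\geq1$ and $N\mid j$, no nonzero monomial of degree $|v_ku^j|$ has
  $r>0$.
\end{enumerate}
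\end{lem}

\begin{proof}
Parts 1, 3 and 4 follow directly from \eqref{eq:ineq}; in part 3 we have
$r>2d$, and in part 4 we have $r=2d$.

For part 2, the degree and $d$ determine $r$ and $j$, so it suffices to bound
$d$. If $v_K$ has several factors then $r\leq d$, so $d\leq2d-r$, which is
fixed. If it has one factor, the coefficient of $1$ in the degree is
$1-(N_1+2j)$. This determines $N_1$, because $N_1+2j$ is an odd multiple of
$N_1$.

In part 5, a monomial $a^ru^{j'}v_K$ has $r=4(c-j')$ and $d=i-1+r/2$. If $r=0$
then $N_1\mid c$, so $k_1<k$. Suppose $r>0$. Since $4c$ is an odd multiple of
$2N$, \eqref{eq:ineq} forces $N_1\geq2N$ and makes $2N_1-r$ an odd multiple of
$2N$. From $d\geq N_1-1$ we get $2N_1-r\leq2i<4N$. Hence $r=2N_1-2N$ and
$d=N_1-1+i-N<2N_1-2$. So $v_K$ has one factor, $i=N$, and $j'=j-N_1/2$ is
divisible by $N_1$. This is $\theta_{k,j}$.

In part 6 we have $r=4(j-j')$ and $d=N-1+r/2$. If $r>0$, then \eqref{eq:ineq}
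forces $N_1\geq2N$ and $4N\mid r$. Then $r\leq2N_1-4N$ and $d<N_1-1$, which is
impossible.
\end{proof}

\section{Properties of $H_*\ul{BP}_{\,2*}$}

Our starting point is the following information from Ravenel and Wilson
\cite{RW}. The Hopf ring $H_*\ul{BP}_{\,2*}$ is generated over $\Ft[BP^*]$ by
classes $b_i\in H_{2i}\ul{BP}_{\,2}$, subject only to relation 1. Its
indecomposables are spanned by $\circ$-products of the $[v_k]$ and the
$b_{2^i}$, and $b_1\circ-$ maps them isomorphically onto the primitives. The
$\Z_{(2)}$-homology of $\ul{BP}'_{\,2i}$ is polynomial on generators of even
degree. The homology of $\ul{BP}_{\,2i+1}$ is exterior on primitives of odd
degree.

Let $M$ be the Dieudonn\'e ring of $H_*\ul{BP}_{\,2*}$. Restriction sends
$\beta(s)$ to $b(s^2)$, and we keep the names $y_i$ for their images. Thus
$y_0=0$ and $y_1=b_1$ in $M$. The monomials $v_Ky^J$ span $M/FM$, and their
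span is closed under $F$ because $F(y^J)=2y^{J+}$. So they span $M$, the map
$V$ is onto, and $FM=2M$. Also $F$ is injective and $\ker V=y_1M$. In
particular $V$ induces a $BP^*$-linear isomorphism $M/y_1\cong M$ that halves
homological degrees.

Put $M(k)=M/I_kM$ for $0\leq k\leq\infty$. Bases of the following shape are, to
our knowledge, due to Boardman. We give a proof because we need parts 2 and 3.

\begin{lem}\label{lem:M}
\begin{enumerate}
 \item The $v_Ky^J$ with $k_1\geq k$ and all $J_i<N_i$ form a basis of $M(k)$
  (in positive homological degrees, if $k=0$). Those with $k_1=k<\infty$ form a
  basis of $v_kM(k)$.
 \item For $k<\infty$, the kernel of $v_k$ on $M(k)$ is $y_1^NM(k)$, and the
  kernel of $y_1^N$ is $v_kM(k)$.
 \item For $l<N<\infty$, the rule $y_1^lz\mapsto Vz$ gives
  $y_1^lM(k)/y_1^{l+1}M(k)\cong M(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\geq1$. Relation 1 with $s=s'$ gives $[2][b(s)]=1$, and the coefficient
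of $s^N$ gives $v_ky_1^N=0$ in $M(k)$. So $I_{k+1}M/I_kM=v_kM(k)$ is a quotient
of $M(k)/y_1^N$. The latter is filtered by $N$ quotients of
$M(k)/y_1\cong M(k)$. By induction on the homological degree, the listed
monomials span.

In Poincar\'e series, let each element stand for its bidegree, so that
$v_ky_1^N=y_{k+1}$. The series $A_k$ of the monomials listed for $M(k)$
satisfies
\[ A_k=A_{k+1}+v_k\frac{1-y_1^N}{1-y_1}\,A_k^+, \]
where $+$ replaces each $y_i$ by $y_{i+1}$. The same recursion holds for
\[ C_k=\prod_{i\geq k}(1-v_i)^{-1}\prod_{i=1}^k(1-y_i)^{-1}. \]
Indeed, with $Z=C_k/(1-y_{k+1})$ it reads
$Z(1-y_{k+1})=Z(1-v_k)+Z(v_k-y_{k+1})$. The two series agree in homological
degree zero, and in any given bidegree for large $k$. Hence $A_k=C_k$.

Rationally, the polynomial generators of the homology of $\ul{BP}'_{\,2i}$ are
counted by its homotopy groups. So $M(1)=QM$ has series $C_1$. The spanning set
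for $M(1)$ is therefore a basis, and all the quotient maps used above are
isomorphisms. Finally, $y_1^NM(k)$ has series $C_k-Z(1-y_1^N)=y_1^NC_{k+1}$, so
the surjection $M(k+1)\to y_1^NM(k)$ is an isomorphism.

For $k=0$ we have $\ker2=\ker V=y_1M$ and $\ker y_1=FM=2M$. Thus
$2M\cong M/y_1\cong M$, and part 1 follows by induction on the degree.
\end{proof}

Let $L$ be the Dieudonn\'e ring of the Hopf ring generated over $\Ft[BP^*]$ by
the $\beta_i$, subject only to relation 1. It is $M$ with homological degrees
halved, so it is generated over $BP^*$ by $y_0,y_1,\dots$. The map
$\beta(s)\mapsto b(s^2)$ is its Verschiebung, so it identifies $L/y_0$ with
$M$.

\section{Machinery}

\subsection{Brown--Gitler Spectra}

For a spectrum $Y$, let $D_*(Y)$ be the Dieudonn\'e module of
$H_*\Omega^\infty Y$. Let $T(m)$ be the $m$th dual Brown--Gitler spectrum. It
is finite, with $T(0)=S^0$ and $T(2m+1)=\Sigma T(2m)$. We use the following
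facts \cite{GLM}, \cite[\S11]{Go}; see also \cite{Pe,Ku}.
\begin{enumerate}
 \item[(B1)] $D_{2m}(Y)\cong[T(2m),Y]$, naturally in $Y$.
 \item[(B2)] $e\colon D_{2m}(Y)\to D_{2m+1}(\Sigma Y)$ is onto.
 \item[(B3)] The Mahowald cofibration $T(m+1)\to T(2m+2)\to\Sigma^2T(2m)$ gives
  an exact sequence
  \begin{multline*}
   D_{2m}(\Sigma^{-1}Y)\xrightarrow{e^2}D_{2m+2}(\Sigma Y)\to[T(m+1),\Sigma Y]\\
   \to D_{2m}(Y)\xrightarrow{e^2}D_{2m+2}(\Sigma^2Y).
  \end{multline*}
\end{enumerate}
To identify the map in (B3) as $e^2$, recall that $T(2m)$ is a retract of a
suspension spectrum. The known homology of $\Omega^\infty\Sigma^\infty\Sigma^2Z$
then shows that every element of $D_{2m+2}(\Sigma^2T(2m))$ is $e^2$ times a
self-map of $T(2m)$. For the Mahowald map, this self-map is nonzero on the top
homology class. That class generates the homology over the Steenrod algebra, so
the self-map is an equivalence.

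\subsection{The Bockstein Spectral Sequence}

From now on $D$ is the Dieudonn\'e ring of $H_*X_\star$, and $R$ is its part in
even homological degrees. By Section 4, the corresponding ring for the
underlying spaces is $U=M[t^{\pm1}]$. By (B1), the cofibration
$C_{2+}\to S^0\to S^\sigma$ gives a long exact sequence
\[
 R^{W-\sigma}\xrightarrow{\ a\ }R^W\xrightarrow{\res}U^W
 \xrightarrow{\ \partial\ }R^{W+1-\sigma}.
\]
Here $\res$ is a ring map and $\partial$ is $R$-linear up to sign. The image of
$\res$ contains $M$ and
\begin{equation}\label{eq:e2}
 \res(e^2)=y_1t^{-1}.
\end{equation}
By Lemma \ref{lem:coef}(4), up to a unit of $\Z_{(2)}$,
\begin{equation}\label{eq:bdry}
 \partial t^w=a^{2N-2}v_ku^{(w-N)/2}\quad\text{if $w$ is an odd multiple of $N$.}
\end{equation}

Put $Z_r=\partial^{-1}(a^rR)$ and $B_r=\res(\ker a^r)$. The spectral sequence
has pages $\mathcal{E}_r=Z_{r-1}/B_{r-1}$ and differentials
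$d_r=\res\,a^{1-r}\partial$. Exactness gives
\begin{equation}\label{eq:gr}
 a^rR/a^{r+1}R\cong\res(R)/B_r .
\end{equation}
By Lemma \ref{lem:coef}(2), each tower $\{\bE^{W-r\sigma},a\}$ is pro-zero. By
induction over cells the same holds for the cohomology of $T(2m)$. So in each
degree $a^rR=0$ for large $r$, and $Z_\infty=\res(R)$.

\section{The Calculation of the Hopf Ring for $\BPR$}

Call a monomial $a^re^pu^jv_Ky^J$ \emph{admissible} if $r,p\leq2N_1-2$ and
$J_i<N_i$ for all $i$. The generators of even homological degree are the
admissible monomials of even degree that are not excluded. Those of odd degree
are obtained from these by multiplying by $e$. All counts below are made in a
fixed homological degree and a fixed space.

\subsection{Even Degrees}

\begin{prop}\label{prop:even}
For even $m>0$, the admissible monomials form a basis of $D_m^W$.
\end{prop}

\begin{proof}
We claim that for $N\leq r\leq2N-1$, the page $\mathcal{E}_r$ is the free
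$M(k)$-module on the $e^{2i}t^w$ with $0\leq i<N$ and $N\mid w$. This is clear
for $k=0$. Assume it for $r=N$. The differentials are linear over $M$ and
$e^2$. By \eqref{eq:bdry}, the next nonzero one is $d_{2N-1}$. It kills $t^w$
if $2N\mid w$, and sends $t^w$ to $v_kt^{w-N}$, up to a unit, for the other
$w$.

By Lemma \ref{lem:M}(2), its homology is free over $M(k+1)$ on the classes
$e^{2i}t^w$ and $e^{2i}y_1^Nt^{w-N}$, with $i<N$ and $2N\mid w$. By
\eqref{eq:e2}, the second class is $e^{2(i+N)}t^w$. This proves the claim.

The new boundaries $B_{2N-1}/B_{2N-2}$ form the sum of the
$v_kM(k)e^{2i}t^{2j}$ with $i<N$ and $N\mid j$. By Lemma \ref{lem:M}(1), a
basis is given by the restrictions of the admissible monomials with $r=0$ and
$k_1=k$. In a fixed degree, $i$ is bounded and the weight $2i-2w$ is fixed, so
only $w=0$ occurs for large $k$. Hence $Z_\infty/B_\infty$ has basis the
$e^{2i}y^J$.

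By \eqref{eq:gr}, a basis of $a^rR/a^{r+1}R$ is obtained by multiplying by
$a^r$ those of these monomials for which $r\leq2N_1-2$.
\end{proof}

By (B2), the monomials now span $D$ in all degrees. Since $Ve=0$ and $Vy_1=ae$,
it follows that
\begin{equation}\label{eq:VD}
 \text{$VD=V^2D$ is the span of the monomials with $p\leq r$.}
\end{equation}

\subsection{Reduction by the Relations}

Let $\hat D$ be the Dieudonn\'e ring of the Hopf ring presented in Theorem
\ref{thm:pres}. Relations 1--4, proved below, give ring maps
$L\to\hat D\to D$.

The monomials span $Q\hat D$. Their span is closed under $F$, because
$F(c\,e^py^J)=F(e^p)\,c\,y^{J+}$ for $c\in\bE^\star$, and relation 3 gives
$F(e^p)\in e^pL$. So they span $\hat D$.

The \emph{type} of a monomial is $(j,r,k_1)$. We order types
lexicographically: a type is \emph{lower} if it has smaller $j$; or the same
$j$ and larger $r$; or the same $j$ and $r$ and smaller $k_1$. The weight is
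$p-r-4j$, so in a fixed weight the type determines $p$. In a fixed degree only
finitely many types contain nonzero monomials, by Lemma \ref{lem:coef}(2).

\begin{lem}\label{lem:rules}
Let $N\mid j$. The following hold in $\hat D$.
\begin{enumerate}
 \item $v_ku^je^{2N}$ is a combination of monomials with $u$-exponent less than
  $j$.
 \item $v_ku^jy_1^N$ is a combination of monomials of type lower than
  $(j,0,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For part 1, apply $\ev{-}_{2N}$ to relation 4. Each $\ev{\beta^{\circ i}}_{2N}$
lies in $L$, and each coefficient of $f_{k,j}$ has $u$-exponent less than $j$.

For part 2, suppose first that $j\neq0$. Then $j$ is an odd multiple of $N'/2$,
where $N'=2^{k'}>N$. Put $j'=j+N'/2$. Relation 4 gives
$\ev{f_{k',j'}[\beta]}_{2N}=0$, and $\theta_{k',j'}$ is zero or has
$u$-exponent less than $j$. In $L/y_0=M$, the element
$\ev{\beta^{\circ i}}_{2N}$ is zero for $i>N$ and is $y_1^N$ for $i=N$, because
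$b(s^2)^{\circ i}=1+b_1^{\circ i}s^{2i}+\cdots$. Multiples of $y_0=ae$ have
$r>0$. So, modulo lower types,
\[ 0=\alpha_Nu^jy_1^N+\sum_{i<N}\alpha_iu^j\ev{\beta^{\circ i}}_{2N}. \]
Terms with coefficients in $I_k$ also have lower type, which leaves
$v_ku^jy_1^N$. For $j=0$, argue in the same way with $[2][\beta(s)]=1$.
\end{proof}

\begin{prop}\label{prop:types}
In even homological degrees, the span in $\hat D$ of the monomials of type
$(j,r,k)$ is spanned, modulo lower types, by the admissible monomials of that
type. The map $\hat D\to D$ is an isomorphism in even degrees.
\end{prop}

\begin{proof}
Let $k<\infty$ and $g=a^re^pv_ku^j$. The quotient in question is the image of
$gL$. It is zero if $r>2N-2$, and also if $p>2N-2$, by Lemma
\ref{lem:rules}(1). Otherwise $gy_0L$, $gI_kL$ and $gy_1^NL$ map to zero, the
last by Lemma \ref{lem:rules}(2). So it is a quotient of $M(k)/y_1^N$. For
$k=\infty$ it is a quotient of $M(\infty)$.

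By Lemma \ref{lem:M}, the bases of these modules correspond exactly to the
admissible monomials of the given type. Thus $\ell(\hat D_m^W)$ is at most the
number of admissible monomials, for even $m>0$. Now use Proposition
\ref{prop:even}.
\end{proof}

\subsubsection*{Proofs of Relations 1--4}

\noindent{\it Relations 1 and 2.}
\begin{proof}
Restrict the identity defining the formal group law of the Real orientation to
the fixed points $\RP^\infty\times\RP^\infty$, and apply homology. This gives
relation 1. The inclusion $\RP^1\subset\CP^1$ is the suspension
$S^1\to S^\rho$ of $a$, which gives relation 2.
\end{proof}

\noindent{\it Relation 3.}
\begin{proof}
As in \cite{CS}, the stability of the Dyer--Lashof operations gives
$(e^{\circ p})^2=Q^pe^{\circ p}=e^{\circ p}\circ Q^p[1]$. The series
$\sum Q^p[1]s^p$ is induced by the class in $\bE^0(\RP^\infty)$ obtained by
transferring $1$ along the double cover.

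That cover is pulled back from the equivariant double cover of
$B=S(\mathbb{C}^\infty)/\pm1$. The Gysin sequence of $B\to\CP^\infty$ and Lemma
\ref{lem:coef}(1) give $\bE^{*\rho}(B)=BP^*[[x]]/[2](x)$, which restricts
isomorphically to $BP^*(B)$. There the transfer of $1$ is $[2](x)/x=2+q(x)$, by
\cite{Qu}. So $Q^p[1]=[2]*q_p$, and $e\circ([2]*q_p)=e\circ q_p$.
\end{proof}

\noindent{\it Relation 4.}
\begin{proof}
Let $\iota\in\tilde\bE^{2N}(\RP^{2N})$ be the class of the map collapsing onto
the top cell. Then $2\iota=0$, and the underlying classes satisfy
$x^N=t^N\iota$. It suffices to prove
\begin{equation}\label{eq:top}
 f_{k,j}(x)=v_ku^j\,\iota\quad\text{in }\tilde\bE^\star(\RP^{2N}).
\end{equation}
For $k=0$, \eqref{eq:bdry} gives
$2u^j\iota=\partial(t^{2j+1}\iota)=\partial(t^{2j}x)=\theta_{0,j}x$. So let
$k\geq1$, $c=j-N/2$ and $P=\RP^{2N-1}$.

\emph{Step 1: lifting the coefficients.} Let $S_i$ be the unit sphere in
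$i\sigma$. Let $\partial_i\colon\bE^W(S_i)\to\bE^{W+1-i\sigma}$ be the boundary
map of $S_{i+}\to S^0\to S^{i\sigma}$. Its image is the kernel of $a^i$. Put
$S=S_{2N-1}$ and $\delta=\partial_{2N-1}$. By naturality,
\begin{equation}\label{eq:nat}
 \partial_i(z|S_i)=a^{2N-1-i}\,\delta z .
\end{equation}

Choose $\tau\in\bE^{N(\sigma-1)}(S)$ with $\delta\tau=v_k$. Since $a^{2N-2}v_k$
is nonzero, \eqref{eq:nat} and \eqref{eq:bdry} show that
$\tau|S_1=\lambda t^N$ with $\lambda$ a unit of $\Z_{(2)}$. By induction over
the free cells of $S$, the class $\tau$ is invertible.

Each $\xi\in I_k$ is killed by $a^{N-1}$, so $\xi=\partial_{N-1}\xi'$ for some
$\xi'$. The identification $S/S_N=S_{N-1\,+}\wedge S^{N\sigma}$ gives an
$\bE^\star(S)$-linear map $\bE^\star(S_{N-1})\to\bE^{\star+N\sigma}(S)$ whose
composite with $\delta$ is $\partial_{N-1}$. Let $\hat\xi$ be the image of
$\xi'$. Then for all $b\in\Z$,
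\begin{equation}\label{eq:lift}
 \delta\hat\xi=\xi,\qquad\hat\xi|S_N=0,\qquad
 \res\,\delta(\tau^b\hat\xi)=(\lambda t^N)^b\xi .
\end{equation}
The last equation holds because $\res\,\partial_{N-1}$ is the coboundary of the
pair $(S_N,S_{N-1})$, which is linear over $\bE^\star(S_N)$.

\emph{Step 2: lifting the 2-series.} Write
$[2](x)=v_kx^Nh(x)+\sum\xi_ix^i$ with $h(0)=1$ and $\xi_i\in I_k$. On $P$ we
have $x^{2N}=0$ and $[2](x)=0$. So the class
\[
 \zeta=\tau x^Nh(x)+\sum_{0<i<2N}\hat\xi_ix^i
 \in\tilde\bE^{2N\sigma}(S_+\wedge P)
\]
has $\delta\zeta=0$, and hence comes from $\tilde\bE^{2N\sigma}(P)$. That group
vanishes by Lemma \ref{lem:coef}(3). Thus $\zeta=0$.

Restricting $\zeta$ shows that $x^N=0$ on $S_{N+}\wedge P$. Therefore $x^N$ is
divisible by $a^N$ in $\tilde\bE^\star(P)$, and
\begin{equation}\label{eq:kill}
 (I_ku^c)\,x^N=0\quad\text{on }P.
\end{equation}

\emph{Step 3: twisting.} Take $b=2c/N$ and expand
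$0=\delta(\tau^b\zeta)=\sum_{0<i<2N}c_ix^i$. Lemma \ref{lem:coef}(5) applies to
each $c_i$. For $i<N$ it shows that $c_i$ is determined by its restriction, so
$c_i=\lambda^b\xi_iu^c$ by \eqref{eq:lift}. For $i>N$ it gives $c_ix^i=0$, by
\eqref{eq:kill}.

For $i=N$, equations \eqref{eq:nat} and \eqref{eq:lift} give
$a^{N-1}c_N=\partial_N(\tau^{b+1}|S_N)$. This is nonzero if $j\neq0$, since
otherwise $t^{2j}$ would be a restriction from $\bE^\star$, contrary to
\eqref{eq:bdry}. Hence $c_N\equiv\theta_{k,j}$ modulo $I_ku^c$, for every $j$.
Dividing by $\lambda^b$ and using \eqref{eq:kill}, we find that $f_{k,j}(x)=0$
on $P$.

\emph{Step 4: the top cell.} On $\RP^{2N}$ the class $f_{k,j}(x)$ is now a
multiple of $\iota$. By Lemma \ref{lem:coef}(6) it is $\omega u^j\iota$ with
$\omega\in BP^{2-2N}$. Its restriction is $-v_kt^{2c}x^N=v_kt^{2j}\iota$. The
annihilator of $\iota$ in $BP^*(\RP^{2N})$ is $2BP^*$, so
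$\omega=v_k+2\omega'$. Since $BP^{2-2N}\subset I_{k+1}$, the element
$\omega'u^j$ lies in $\bE^\star$. As $2\iota=0$, this proves \eqref{eq:top}.
\end{proof}

\subsection{Indecomposables and Odd Degrees}

\begin{lem}\label{lem:excl}
In $QD$, an excluded admissible monomial is a sum of monomials of lower type.
\end{lem}

\begin{proof}
Put $k=k_1$, $l=J_1$ and $h=N-1+l$. The conditions for exclusion say that our
monomial is $v_ke^hy_0^{N-1-l}y_1^l$ times another monomial. If $k=0$ it is
therefore divisible by 2. If $k\geq1$, relation 3 gives
\[
 0=e^h\sum_{i\geq1}\alpha_{i+1}
   \sum_{\substack{m_1+\dots+m_i=h\\ m_1,\dots,m_i>0}}
   \beta_{m_1}\cdots\beta_{m_i}\quad\text{in }QD,
\]
and each $\beta_m$ comes from $L$.

Every monomial arising here has an even exponent of $e$ that is at least $N-1$,
hence at least $N$. By Lemma \ref{lem:rules}(1), the terms with coefficient in
$I_k$ are sums of monomials with negative $u$-exponent. This disposes of
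$i<N-1$, and lets us replace $\alpha_N$ by $v_k$.

For $i\geq N-1$, each product has at least $2i-h\geq N-1-l$ factors
$\beta_1=ae$. It has exactly $N-1-l$ only if $i=N-1$ and all its factors are
$\beta_1$ or $\beta_2$. The number of such products is $\binom{N-1}{l}$, which
is odd. So $v_ke^hy_0^{N-1-l}y_1^l$ is a sum of monomials with smaller $j$, or
with the same $j$ and larger $r$. This persists after multiplication by any
monomial.
\end{proof}

\begin{lem}\label{lem:bij}
In each space, the admissible monomials of homological degree $m$ with
$r\leq p$ correspond bijectively to the excluded admissible monomials of degree
$2m$. The bijection preserves $p-r$.
\end{lem}

\begin{proof}
Given $a^re^pu^jv_Ky^J$, choose $N=2^k$ with $N-1\leq p\leq2N-2$. Then
$k\leq k_1$. Send the monomial to
\[ a^{2N-2-p+r}\,e^{2N-2}\,u^j\,v_kv_K\;y_1^{p-N+1}\,y^{J+}. \]
This is admissible and excluded, and it has the required degrees. Conversely,
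given an excluded admissible monomial with $a$-exponent $r'$ and $y_1$-exponent
$l$, we recover $p=N-1+l$ and $r=r'+l-N+1$. Here $r\geq0$ by exclusion, and
$r\leq p$ because $r'\leq2N-2$.
\end{proof}

\begin{prop}\label{prop:Q}
The generators form a basis of $QD$. We have $\ker e=FD$ and $eD=\ker V$. In
positive degrees, $\ell(VD)$ is the number of admissible monomials with
$p\leq r$.
\end{prop}

\begin{proof}
We show by induction on $m$ that the generators form a basis of $QD_{2m}$, that
$e^2$ is injective on it, that $\ker V=e^2D_{2m}$ in degree $2m+2$, and that
$VD_{2m+2}$ has the stated length.

For $m=0$, Section 3 shows that the generators are a basis of $\bE^\star/2$. As
$T(2)$ is a Moore spectrum, (B3) shows that $e^2$ is injective on this quotient
and that $D_2/e^2D_0$ is the 2-torsion $a\bE^\star$. The latter injects into
$\bE^\star/2$, and $VD_2=ea\bE^\star$. This gives the other two statements.

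Let $m\geq1$, and let $\nu$ be the number of admissible monomials in $D_m^W$
with $r\leq p$. By Proposition \ref{prop:types}, Lemma \ref{lem:excl} and
induction on type, the generators span $QD_{2m}^W$. With Proposition
\ref{prop:even}, Lemma \ref{lem:bij}, (B3), and the identities $eF=0=Ve$, we
obtain
\begin{equation}\label{eq:count}
\begin{split}
 \nu\ \leq\ \ell(FD_m^W)\ &\leq\ \ell(\ker e^2|D_{2m}^W)\\
 &=\ \ell\bigl(\bE^{W+1}T(m+1)\bigr)-\ell\bigl(D_{2m+2}^{W+1}/e^2D_{2m}^{W-1}\bigr)\\
 &\leq\ \ell\bigl(\bE^{W+1}T(m+1)\bigr)-\ell\bigl(VD_{2m+2}^{W+1}\bigr).
\end{split}
\end{equation}
We claim that the last expression is at most $\nu$.

If $m$ is odd, then $\bE^{W+1}T(m+1)=D_{m+1}^{W+1}$. By \eqref{eq:VD}, the
image of $V$ contains the basis elements with $p\leq r$. Division by $e$
matches the remaining basis elements with the $\nu$ monomials above.

If $m$ is even, then $\bE^{W+1}T(m+1)=D_m^W$. The image of $V$ contains $e\mu$
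for each basis element $\mu$ with $p<r$. These $\mu$ are generators, so the
$e\mu$ are independent by the inductive hypothesis in degree $m$. Again $\nu$
basis elements remain.

This proves the claim, so all of our inequalities are equalities, and the
induction is complete. By (B2), the injection $e^2$ factors as a surjection
$QD_{2m}\to D_{2m+1}$ followed by $e$. Hence $e\colon QD_{2m}\cong D_{2m+1}$,
and $e$ is injective on $D_{2m+1}$. This settles the odd degrees.
\end{proof}

Now $\hat D_{2m+1}=e\hat D_{2m}$ is a quotient of
$Q\hat D_{2m}$. In even degrees the latter is spanned by the generators, since
the proof of Lemma \ref{lem:excl} uses only the relations and so applies to
$\hat D$. The odd generators thus span $\hat D_{2m+1}$ over $\Ft$, and they are
a basis of $D_{2m+1}$. Together with Proposition \ref{prop:types}, this gives
$\hat D\cong D$, which is Theorem \ref{thm:pres} for $\BPR$.

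\subsection{The Hopf Algebras}

In this subsection all homological degrees are positive. We use one further
relation, proved below:
\begin{equation}\label{eq:ext}
 ([v_ku^j]\circ e^{\circ(2N-1)})^2=0 .
\end{equation}
The identity $F(z\,Vw)=F(z)w$ holds both in $D$ and in the Hopf ring. With
\eqref{eq:ext}, it shows that $F$ kills the generators with $p=2N_1-1$ in
either setting. A monomial with $r>p$ has the form $a\,Vw$, so $F$ kills it as
well, because $2a=0$. Thus the exterior generators have square zero.

\begin{lem}\label{lem:formal}
The exterior generators form a basis of $\ker F$. With $\Gamma=VD\cap\ker F$,
we have:
\begin{enumerate}
 \item $V^2D=VD$ and $V\Gamma=\Gamma$;
 \item $FD\cap\ker F=0$, and $\ker F=\Gamma$ in even degrees;
 \item $FD\cap VD=FVD$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:count}, $\ell(FD_m)$ is the number of admissible monomials of
degree $m$ with $r\leq p$. The other members of our basis of $D_m$ are exactly
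the exterior generators. These lie in $\ker F$ and are independent in $QD$.
This proves the first assertion and, with \eqref{eq:VD}, part 2.

In odd degrees, Proposition \ref{prop:Q} shows that the generators with
$p\leq r$ are a basis of $VD$. So in all degrees $\Gamma$ has as basis the
generators with $r>p$. Each of these lies in $aVD=V(aVD)$, and
$aVD\subset\Gamma$. With \eqref{eq:VD}, this gives part 1.

By Proposition \ref{prop:Q}, $\ell(FD\cap VD)$ in degree $2m$ is at most the
number of excluded admissible monomials with $p\leq r$. By Lemma \ref{lem:bij},
this is the number of admissible monomials of degree $m$ with $p=r$. That
number is $\ell(VD/\Gamma)=\ell(FVD)$, and part 3 follows.
\end{proof}

\begin{lem}\label{lem:split}
A Hopf algebra whose Dieudonn\'e module has properties 1--3 is a tensor product
of Hopf algebras of the four kinds in Theorem \ref{thm:hopf}.
\end{lem}

\begin{proof}
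A Witt vector Hopf algebra corresponds to the module with generators
$z_0,z_1,\dots$ and relations $Vz_0=0$ and $Vz_{i+1}=z_i$. Its primitives have
basis the $F^iz_0$. Imposing $F=0$ gives a divided power algebra. A map of
modules is an isomorphism if it is one on primitives and $V$ is onto on its
source, by induction on $\ker V^i$.

On $VD/\Gamma$, the map $V$ is onto and $F$ is injective. So its primitives
form a free graded $\Ft[F]$-module. Since $V\Gamma=\Gamma$, a basis lifts to
primitives $z_0\in VD$, and we can choose $z_i\in VD$ with $Vz_{i+1}=z_i$. This
defines a map to $VD$ from a sum of Witt modules, which maps isomorphically to
$VD/\Gamma$. In the same way, $\Gamma$ is a sum of divided power modules. So
$VD$ has the required form.

On $D/VD$ we have $V=0$. By property 3, the kernel of $F$ on $D/VD$ is the
image of $\ker F$. By property 2 it lies in odd degrees, so it meets the image
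of $F$ trivially. Hence $D/VD$ is the sum of a free $\Ft[F]$-module and a
trivial one. Free generators lift to primitives, since $V^2D=VD$. Trivial
generators lift to $\ker F$, and then to primitives in $\ker F$, since
$V\Gamma=\Gamma$. These lifts split $D\to D/VD$.
\end{proof}

With Proposition \ref{prop:Q}, this proves Theorem \ref{thm:hopf} for $\BPR$.
Filter $H_*X'_W$ by powers of the augmentation ideal. By Lemma \ref{lem:split},
the associated graded algebra is the symmetric algebra on $QD$ modulo the
squares of the elements of $\ker F$. The exterior generators have square zero,
so there is an algebra map
\[ P(\text{polynomial generators})\otimes E(\text{exterior generators})\to H_*X'_W. \]
By Proposition \ref{prop:Q} and Lemma \ref{lem:formal}, it is an isomorphism on
associated graded algebras. This proves Theorem \ref{thm:gens} for $n=\infty$.

\subsubsection*{Proof of Relation (\ref{eq:ext})}

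\begin{proof}
By \eqref{eq:top}, the class $f_{k,j}(x)$ factors through
$Z=\RP^\infty/\RP^{2N-1}$ and is $v_ku^j$ on the bottom cell. Extend it to an
infinite loop map on $Y=\Omega^\infty\Sigma^\infty Z$. After looping, the
bottom class $z\in H_{2N-1}\Omega Y$ maps to $[v_ku^j]\circ e^{\circ(2N-1)}$.

The bottom class of $H^*Y$ has nonzero cup square, because this is so in
$H^*Z$. That square has filtration at least 2 in the bar spectral sequence. By
connectivity, the only bar element of total degree $4N$ and filtration at least
2 is $[z|z]$. So $[z|z]$ is a cycle, which means that $z^2=0$.
\end{proof}

\section{The Calculation of the Hopf Ring for $ER(n)$}

\subsection{Change of Coefficients}

Let $\bE$ be any Real Landweber exact theory, with Dieudonn\'e ring $D_E$. We
keep $D$ for $\BPR$, and take tensor products over $BP^*$. The argument follows
the one for complex oriented theories in \cite{Go}; see also \cite{HT}.

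For a finite $C_2$-spectrum $Z$, the group $\BPR^{*\rho}(Z)$ is naturally a
$BP_*BP$-comodule \cite[\S3]{HM}. By Landweber's theorem \cite{La},
$\operatorname{Tor}_1^{BP^*}(-,E^*)$ vanishes on comodules. So by (B1) each
$D_{2m}^{W+*\rho}$ is a comodule, and $D_E=D\otimes E^*$ in even degrees.

Natural operations between even degrees come from maps of the spectra $T(2m)$,
so they are comodule maps. This applies to $e^2$, $Fe$ and $eV$, as well as to
$F$ and $V$. Identify $D_{2m+1}$ with $e^2D_{2m}$, by Proposition \ref{prop:Q}.
Then $e$, $F$ and $V$ are comodule maps in all degrees. In
\[ D_{2m+1}\otimes E^*\longrightarrow(D_E)_{2m+1}\xrightarrow{\ e\ }(D_E)_{2m+2}, \]
the first map is onto by (B2), and the composite is injective by exactness.
Therefore
\[ D_E=D\otimes E^*. \]

The equalities $\ker e=FD$ and $eD=\ker V$, and properties 1--3 of Lemma
\ref{lem:formal}, concern only kernels, images and intersections of comodule
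maps. So they pass to $D_E$, and Lemma \ref{lem:split} gives Theorem
\ref{thm:hopf}.

Let $\hat D_E$ be the Dieudonn\'e ring of the presented Hopf ring for $\bE$. As
at the start of Section 6.2, it is spanned over $E^*$ by monomials. So in
$\hat D\otimes E^*\to\hat D_E\to D_E$ the first map is onto and the composite
is an isomorphism. This proves Theorem \ref{thm:pres}.

\subsection{The Generators}

Finally let $E^*=\Z_{(2)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$. For $k>n$ we have
$M(k)\otimes E^*=0$. For $1\leq k\leq n$, we claim that $M(k)\otimes E^*$ has
basis
\begin{equation}\label{eq:Mn}
 \{v_Kv_n^l\,y^J:\ k_1\geq k,\ J_i<N_i,\ l\in\Z\},
\end{equation}
where $K$ is now eventually equal to $n$. This is clear in homological degree
zero. In general, Lemma \ref{lem:M} filters $M(k)$ with top quotient
$M(\infty)$, and with one copy of $M(h)$ for each $v_hy_1^i$, where $h\geq k$
and $i<2^h$. In these copies $y^J$ is replaced by $y^{J+}$. All the quotients
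are comodules, so tensoring preserves the filtration. The claim follows by
induction on the degree.

Now fix a homological degree and a weight, and filter $QD$ by type. The stages
are $BP^*$-modules. Only finitely many pairs $(j,r)$ occur, since $p$ is
bounded, $p-r-4j$ is fixed, $r\leq2N_1-2$ and $N_1\mid j$. So the filtration is
well ordered. The quotients with $k=\infty$ come from $M(\infty)$ and vanish
after tensoring.

For $k<\infty$, a nonzero quotient of type $(j,r,k)$ is $M(k)/y_1^N$ modulo the
span of the excluded monomials. This follows from Proposition \ref{prop:types},
Lemma \ref{lem:excl} and Proposition \ref{prop:Q}; in odd degrees we multiply
by $e$. Refine the filtration by powers of $y_1$. By Lemma \ref{lem:M}(3), the
quotient belonging to $a^re^pv_ku^jy_1^{J_1}$ is a copy of $M(k)$, unless
$p\geq2N-2$ and $r+J_1\geq N-1$. In that case it is zero if $j=0$, and it is a
copy of $M(h)$ if $j$ is an odd multiple of $2^{h-1}$.

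Tensor this filtration with $E^*$ and apply \eqref{eq:Mn}. In the last case
above, the condition $k_2\geq h$ says exactly that $N_2\nmid j$. So the
resulting basis of $QD_E$ is the set of generators defined in the introduction.

In a fixed weight, whether a generator is exterior depends only on its type. By
Lemma \ref{lem:formal}, the induced filtration of $\ker F\subset QD$ therefore
has just the quotients of exterior type. Hence the exterior generators form a
basis for the image of $\ker F$ in $QD_E$. They have square zero in the Hopf
ring, as in Section 6.4. The argument following Lemma \ref{lem:split} now
applies unchanged, and Theorem \ref{thm:gens} follows.

\end{document}
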